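\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[A direct count for strong $1$-boundedness]{A direct count for strongly $1$-bounded von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose a tracial von Neumann algebra has a $1$-bounded finite set of
selfadjoint generators $F$, one of which has finite free entropy. Jung proved
that every finite set of selfadjoint generators $G$ is then $1$-bounded, so that
$\delta_0(G)\le 1$. We prove this with one count, in which separated microstates
for $G$ are conjugated by unitaries close to the identity. The count compares
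the covering numbers of $G$ and $F$ directly, without relative microstates or
orbital covering numbers. It also shows that the free entropy hypothesis can be
weakened to the nonvanishing of a Fuglede--Kadison determinant.
\end{abstract}
\maketitle

\section*{introduction}

Let $F=\{x_1,\ldots,x_n\}$ be selfadjoint elements of a tracial von Neumann
algebra $(M,\varphi)$. An $n$-tuple $\xi$ of selfadjoint $k\times k$ matrices
belongs to the microstate space $\Gamma(F;m,k,\gamma)$ when
\[
|\tr_k(w(\xi))-\varphi(w(F))|<\gamma
\]
for every word $w$ of length at most $m$. Voiculescu's free entropy $\chi$ and
free entropy dimension $\delta_0$ (\cite{V2}, \cite{V3}) measure the size of
these spaces as $k\to\infty$. The set $F$ is $1$-bounded if, roughly, its
microstate spaces can be covered by $(C/\epsilon)^{k^2}$ balls of radius
$\epsilon$, with $C$ independent of $\epsilon$.

These notions are defined through generators, and the problem is to decide when
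they depend only on the algebra. The isomorphism $L(F_2)\cong L(F_3)$ announced
in \cite{O} would mean that in general $\delta_0$ does not. The basic positive
result is Theorem 3.2 of Jung's paper \cite{J}: \emph{if $F$ is a $1$-bounded
generating set which contains an element $x$ with $\chi(x)>-\infty$, then every
finite set of selfadjoint generators $G$ is $1$-bounded, and
$\delta_0(G)\le1$.} Such an algebra is called strongly $1$-bounded.

The proof in \cite{J} passes through the microstates relative to a fixed
sequence of microstates for $x$. It first bounds the covering numbers of these
relative spaces, then changes generators there, and finally returns to ordinary
microstates. The first step needs packing estimates from below for the
microstates of $x$, taken from the theory of free Hausdorff entropy
\cite{Jfrac}. The last step needs nets for the unitary group. Both use the
approximate unitary equivalence of microstates for $x$. Hadwin and Shen
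\cite{HS} worked with coverings by neighborhoods of unitary orbits, and Hayes
\cite{H} developed both approaches into the $1$-bounded entropy $h(M)$. In
their language the change of generators is short. To recover Jung's theorem
one still has to pass from $1$-boundedness to $h(M)<\infty$ and back, which is
Proposition A.16 of \cite{H}.

The proof given here needs no intermediate quantity. Take an
$\epsilon$-separated set $S$ of microstates for $G$ and a much smaller scale
$t$. There are about $(\epsilon/t)^{k^2}$ unitaries which are $t$-separated and
so close to $1$ that conjugation by them moves the points of $S$ by at most
$\epsilon/4$. Conjugate each point of $S$ by each of these unitaries, and apply
a polynomial which turns microstates for $G$ into microstates for $F$. If two
of the results are within $t$ of each other, then they come from the same point
of $S$, and the quotient of the two unitaries commutes up to $t$ with a
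microstate for $x$. Such quotients lie in an ellipsoid, and since
$\chi(x)>-\infty$ the ellipsoid has room for only $e^{Ck^2}$ of them. Taking
logarithms,
\[
\mathbb K_{\epsilon,\infty}(G)+\log\epsilon\ \le\
\mathbb K_{t,\infty}(F)+\log t+C'
\]
with $C'$ independent of $\epsilon$ and $t$. This is the theorem. From free
probability we quote only the formula for $\chi$ of one variable, to read the
hypothesis, and the covering formula for $\delta_0$, to read the conclusion.

Several ingredients are borrowed. Changing generators by polynomials is as in
\cite{J} and \cite{HS}, and Lemma 2.1 of \cite{J} enlarges a packing by
conjugating it. Our Lemma 2.1 is a form of Szarek's estimates \cite{S}, proved
by a standard net argument. Almost commuting unitaries are counted spectrally
in \cite{GS} and \cite{HS}. Hayes \cite{H} used a spectral gap for commutators
in place of finite free entropy, and determinants control approximate kernels
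in \cite{Jrank} and \cite{HJK}. The point which appears to be new is to use
only unitaries within $O(\epsilon)$ of the identity. This supplies both factors
$\epsilon$ and $1/t$ at once, so that there is no need to divide out the
unitary group and then restore it.

After a list of notation, the first section recalls $1$-bounded sets and the
two quoted formulas. The second contains two volume comparisons. The third
proves the theorem. The fourth observes that the same count covers any
generating set whose commutator operator has nonzero determinant.

\section*{notation}

The state $\varphi$ is a faithful normal trace, and $\tr_k$ is the normalized
trace on $M_k(\mathbb C)$. We write $\|a\|$ for the operator norm and $|a|_q$
for the $L^q$-norm given by $\tr_k$ or $\varphi$. Finite sets are ordered and
treated as tuples. For a tuple, $|\xi|_2=(\sum_i|\xi_i|_2^2)^{1/2}$ and
$u\xi u^*=(u\xi_iu^*)_i$. Distances between matrices or tuples are measured in
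$|\cdot|_2$. Polynomials are noncommutative, so that
$P(u\xi u^*)=uP(\xi)u^*$ for unitary $u$.

A set is $t$-separated if its distinct points are at distance at least $t$.
$K_t(\Omega)$ is the least number of open $t$-balls centered in $\Omega$ which
cover $\Omega$. A maximal $t$-separated subset of $\Omega$ has at least
$K_t(\Omega)$ points. We put $\log0=-\infty$ and $\log^+=\max\{\log,0\}$.

\section{$1$-bounded sets}

For a finite set $F$ of selfadjoint elements of $M$ let
\[
\mathbb K_{\epsilon,\infty}(F)=\inf_{m,\gamma}\ \limsup_{k\to\infty}\
k^{-2}\log K_\epsilon(\Gamma(F;m,k,\gamma)).
\]
The subscript $\infty$ indicates that operator norms are unrestricted. The
following is Definition 1.1 of \cite{J} with $\alpha=1$.

\begin{definition}
$F$ is $1$-bounded if $\mathbb K_{\epsilon,\infty}(F)+\log\epsilon$ is bounded
above as $\epsilon\to0$.
\end{definition}

The covering formula for $\delta_0$ (\cite{Jlem} and \cite[Lemma 2.2]{Jhyp}) is
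\[
\delta_0(F)=\limsup_{\epsilon\to0}\
\mathbb K_{\epsilon,\infty}(F)/|\log\epsilon| ,
\]
so a $1$-bounded set has $\delta_0(F)\le1$. If $x$ is selfadjoint with spectral
distribution $\mu$, then by \cite[Proposition 4.5]{V2},
\[
\chi(x)=\iint\log|\lambda-\lambda'|\,d\mu(\lambda)\,d\mu(\lambda')
+\tfrac34+\tfrac12\log2\pi .
\]
Since $\mu$ has compact support, $\chi(x)>-\infty$ if and only if
\[
E(x):=\iint\log^+\frac1{|\lambda-\lambda'|}\,d\mu(\lambda)\,d\mu(\lambda')
<\infty .
\]

\begin{remark}
Our proof does not use norm cutoffs. For completeness we recall, following
\cite[Lemma 2.1]{Jhyp}, why they do not affect the definition. Define
$\mathbb K_{\epsilon,R}$ using the subsets $\Gamma_R\subset\Gamma$ of tuples
whose entries have norm at most $R$. The inclusion gives
$\mathbb K_{2\epsilon,R}(F)\le\mathbb K_{\epsilon,\infty}(F)$ for every $R$.
Conversely, let $R>\max_i\|x_i\|$ and let $g$ be truncation to $[-R,R]$. For
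$2j\ge q$ we have $|s-g(s)|^q\le R^q(s/R)^{2j}$, and
$\varphi((x_i/R)^{2j})\to0$ as $j\to\infty$. So for fixed $q$, all sufficiently
good microstates $\xi$ have $|\xi_i-g(\xi_i)|_q$ as small as we wish. Given
$m,\gamma,\epsilon$, H\"older's inequality with $q=2m$ then shows that
$g(\xi)\in\Gamma_R(F;m,k,\gamma)$ and $|\xi-g(\xi)|_2<\epsilon$. Hence
$\mathbb K_{4\epsilon,\infty}(F)\le\mathbb K_{\epsilon,R}(F)$. Packing and
covering numbers bound each other after the radius is doubled, so
$1$-boundedness is also equivalent to the finiteness of the free packing
entropy $\mathbb P^1(F)$ of \cite{Jfrac}.
\end{remark}

\section{Two Volume Comparisons}

We first show that there are many separated unitaries near the identity.

\begin{lemma}\label{many}
For $0<r\le1$, $t>0$ and $k\in\mathbb N$ there is a $t$-separated set $W$ of
$k\times k$ unitaries such that $\|u-1\|\le2r$ for all $u\in W$ and
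$\#W\ge(r/16t)^{k^2}$.
\end{lemma}

\begin{proof}
Let $B$ be the $|\cdot|_2$-unit ball in the $k^2$-dimensional real space of
selfadjoint matrices. We check that $\|h\|\le8$ on at least half of $B$. For a
unit vector $v\in\mathbb C^k$ the functional $h\mapsto\langle hv,v\rangle$ has
norm $\sqrt k$. So the cap $\{h\in B:\langle hv,v\rangle>4\}$ is empty or lies
in a ball of radius $(1-16/k)^{1/2}$, and its volume is at most
$e^{-8k}\vol B$. A maximal $\frac14$-separated subset $N$ of the unit sphere of
$\mathbb C^k$ has at most $9^{2k}$ points, and
$\|h\|\le2\max_{v\in N}|\langle hv,v\rangle|$. Thus $\|h\|>8$ on a fraction at
most $2\cdot9^{2k}e^{-8k}<\frac12$ of $B$.

By scaling, $\{h:\|h\|\le r\}$ has volume at least $(r/16)^{k^2}\vol B$. A
maximal $t$-separated subset of it therefore has at least $(r/16t)^{k^2}$
points. Send each such point $h$ to the unitary $u=\sqrt{1-h^2}+ih$. Then
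$\|u-1\|\le r^2+r\le2r$. Distances do not decrease, because $h$ is the
imaginary part of $u$.
\end{proof}

Next we show that few separated unitaries can be almost annihilated by a linear
operator, unless it has many small eigenvalues. If $D$ is a selfadjoint
operator on the complex Hilbert space $(M_k(\mathbb C),|\cdot|_2)$, with
eigenvalues $s_1,\ldots,s_{k^2}$, put
\[
E_t(D)=k^{-2}\sum_{j=1}^{k^2}\log^+\frac1{|s_j|+t}.
\]

\begin{lemma}\label{few}
If $Z$ is a $t$-separated set of $k\times k$ unitaries and $|Dz|_2\le t$ for
all $z\in Z$, then $\#Z\le(5e^{E_t(D)})^{2k^2}$.
\end{lemma}

\begin{proof}
Define $T=\min\{|D|+t,1\}$ by functional calculus. It is an invertible
contraction, and it multiplies volume in the real $2k^2$-dimensional space
$M_k(\mathbb C)$ by $(\det T)^2=e^{-2k^2E_t(D)}$. For $z\in Z$ we have
$|Tz|_2\le|Dz|_2+t|z|_2\le2t$. So $T$ maps the disjoint open balls of radius
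$t/2$ about the points of $Z$ into the ball of radius $5t/2$ about $0$.
Comparing volumes gives $\#Z\cdot(\det T)^2\le5^{2k^2}$.
\end{proof}

\section{Change of generators}

Throughout this section $F$ and $G$ are finite sets of selfadjoint generators
for $M$. The main result needs a map from microstates for $G$ to microstates
for $F$ which keeps distant points apart. It is important that $t_0$ below does
not depend on $m$ and $\gamma$.

\begin{lemma}\label{transfer}
For every $\epsilon>0$ there is a $t_0>0$ with the following property. Given
$m$ and $\gamma$, there are $m'$, $\gamma'$ and a tuple $P$ of selfadjoint
polynomials such that for all $k$ and all
$\eta,\eta'\in\Gamma(G;m',k,\gamma')$,
\begin{enumerate}
\item[(i)] $P(\eta)\in\Gamma(F;m,k,\gamma)$;
\item[(ii)] if $|P(\eta)-P(\eta')|_2<t_0$, then $|\eta-\eta'|_2<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a tuple $Q$ of selfadjoint polynomials with $|Q(F)-G|_2<\epsilon/3$, and
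let $d\ge1$ bound their degrees. There is an $L>0$, independent of $k$, such
that
\begin{equation}\label{holder}
|Q(\xi)-Q(\xi')|_2^2\le L|\xi-\xi'|_2
\qquad\text{for }\xi,\xi'\in\Gamma(F;4d,k,1).
\end{equation}
Indeed, by telescoping, the left side is a fixed linear combination of terms
$\tr_k((\xi_i-\xi_i')w(\xi,\xi'))$, where $w$ is a word of length less than
$2d$. The entries of $\xi$ and $\xi'$ have bounded $L^{4d}$-norms, so
$|w(\xi,\xi')|_2$ is bounded by H\"older's inequality, and (\ref{holder})
follows from Cauchy--Schwarz. Set $t_0=\epsilon^2/(9L)$.

We may assume that $m\ge4d$ and $\gamma\le1$. By Kaplansky's density theorem
there are tuples $P_j$ of selfadjoint polynomials such that $P_j(G)$ is bounded
in operator norm and tends to $F$ in $|\cdot|_2$. Then $w(P_j(G))\to w(F)$ in
$|\cdot|_2$ for every word $w$. So for some $P=P_j$, the moments of $P(G)$ of
order at most $m$ differ from those of $F$ by less than $\gamma$, and
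$|Q(P(G))-G|_2^2<\epsilon^2/9$. These are finitely many strict inequalities in
the moments of $G$. For suitable $m'$ and $\gamma'$ they therefore hold with
any $\eta\in\Gamma(G;m',k,\gamma')$ in place of $G$. This gives (i). Under the
hypothesis of (ii), it gives with (\ref{holder})
\[
|\eta-\eta'|_2<\tfrac{2\epsilon}3+|Q(P(\eta))-Q(P(\eta'))|_2<\epsilon.
\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Suppose $x\in F$ and $\chi(x)>-\infty$. Then for all $0<\epsilon<1$,
\[
\mathbb K_{\epsilon,\infty}(G)+\log\epsilon\ \le\
\liminf_{t\to0}\big(\mathbb K_{t,\infty}(F)+\log t\big)+C,
\]
where $C=2E(x)+\log(1+|G|_2)+12<\infty$. In particular, if $F$ is $1$-bounded,
then $G$ is $1$-bounded and $\delta_0(G)\le1$.
\end{theorem}

\begin{proof}
Put $b=1+|G|_2$. Let $t_0$ be given by Lemma \ref{transfer} for $\epsilon/2$,
and fix $0<t<t_0$.

For a selfadjoint matrix $a$ with eigenvalues $\lambda_1,\ldots,\lambda_k$, the
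operator $D_a:z\mapsto az-za$ is selfadjoint with eigenvalues
$\lambda_i-\lambda_j$. Thus $E_t(D_a)$ is the integral of the bounded
continuous function $\log^+(1/(|\lambda-\lambda'|+t))$ against
$\mu_a\times\mu_a$, where $\mu_a$ is the spectral distribution of $a$. The
integral of this function against $\mu\times\mu$ is at most $E(x)$. Convergence
of moments to those of the compactly supported measure $\mu$ implies weak
convergence, so there are $m_0$ and $\gamma_0$ such that for all $k$,
\begin{equation}\label{energy}
E_t(D_a)\le E(x)+1\qquad\text{for }a\in\Gamma(x;m_0,k,\gamma_0).
\end{equation}

Let $m$ and $\gamma$ be arbitrary. Apply Lemma \ref{transfer} with
$\max\{m,m_0\}$ and $\min\{\gamma,\gamma_0\}$ to obtain $m'$, $\gamma'$ and
$P$. After increasing $m'$ and decreasing $\gamma'$, we have $|\eta|_2\le b$ on
$\Gamma(G;m',k,\gamma')$. For each $k$, let $S$ be a maximal
$\epsilon$-separated subset of $\Gamma(G;m',k,\gamma')$, and let $W$ be given
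by Lemma \ref{many} with $r=\epsilon/(16b)$. For $\eta\in S$ and $u\in W$, the
tuple $u\eta u^*$ again lies in $\Gamma(G;m',k,\gamma')$, and
\begin{equation}\label{move}
|u\eta u^*-\eta|_2\le2\|u-1\|\,|\eta|_2\le\epsilon/4 .
\end{equation}

Consider the map
\[
S\times W\to\Gamma(F;m,k,\gamma),\qquad
(\eta,u)\mapsto P(u\eta u^*)=uP(\eta)u^*.
\]
We count the pairs which it sends into a given open ball of radius $t/2$. Fix
one such pair $(\eta,v)$, and let $(\eta',u)$ be any other. By Lemma
\ref{transfer}(ii), $|u\eta'u^*-v\eta v^*|_2<\epsilon/2$. By (\ref{move}),
$|\eta'-\eta|_2<\epsilon$, and so $\eta'=\eta$. If $a$ is the entry of
$P(\eta)$ corresponding to $x$, it follows that
\begin{equation}\label{comm}
|D_a(v^*u)|_2=|uau^*-vav^*|_2<t .
\end{equation}
The unitaries $v^*u$ are $t$-separated. By Lemma \ref{few} and (\ref{energy}),
the ball therefore receives at most $(5e^{E(x)+1})^{2k^2}$ pairs. Summing over
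a cover by such balls,
\[
\#S\cdot\Big(\frac{\epsilon}{256\,b\,t}\Big)^{k^2}\le\#S\cdot\#W
\le(5e^{E(x)+1})^{2k^2}\,K_{t/2}(\Gamma(F;m,k,\gamma)).
\]

Now $\#S\ge K_\epsilon(\Gamma(G;m',k,\gamma'))$. Apply
$\limsup_k k^{-2}\log$ and take the infimum over $m$ and $\gamma$. Since
$\log(512\cdot25)<10$, the result is
\[
\mathbb K_{\epsilon,\infty}(G)+\log\epsilon\le
\mathbb K_{t/2,\infty}(F)+\log(t/2)+2E(x)+\log b+12 .
\]
This holds for all $0<t<t_0$, which proves the inequality. Its right side does
not depend on $\epsilon$, and is less than $+\infty$ when $F$ is $1$-bounded.
In that case $G$ is $1$-bounded, and $\delta_0(G)\le1$ by the covering formula.
\end{proof}

\section{A determinant condition}

The element $x$ entered the proof only through its commutator operator, and we
can just as well take commutators with all of $F=\{x_1,\ldots,x_n\}$. Let $\nu$
be the spectral distribution of
\[
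\Delta_F=\sum_{i=1}^n(x_i\otimes1-1\otimes x_i^{op})^2
\in M\,\overline\otimes\,M^{op}
\]
with respect to the product trace, and put
$E(F)=\int\log^+(s^{-1/2})\,d\nu(s)$. Then $E(F)<\infty$ exactly when the
Fuglede--Kadison determinant $\exp\int\log s\,d\nu(s)$ of $\Delta_F$ is
nonzero.

\begin{theorem}\label{det}
Suppose $F$ and $G$ are finite sets of selfadjoint generators for $M$ and
$E(F)<\infty$. Then the inequality of Theorem \ref{main} holds with $E(F)$ in
place of $E(x)$. In particular, if $F$ is $1$-bounded, then so is $G$.
\end{theorem}

\begin{proof}
For a tuple $\xi$ of selfadjoint matrices let
$D_\xi=(\sum_iD_{\xi_i}^2)^{1/2}$. The operator $z\mapsto azc$ on
$M_k(\mathbb C)$ has normalized trace $\tr_k(a)\tr_k(c)$. Hence each moment of
$D_\xi^2$ is a fixed polynomial in the moments of $\xi$, and the same
polynomial in the moments of $F$ is the corresponding moment of $\nu$. Weak
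convergence, applied to the function $\log^+(1/(\sqrt s+t))$, gives $m_0$ and
$\gamma_0$ such that $E_t(D_\xi)\le E(F)+1$ for all $k$ and all
$\xi\in\Gamma(F;m_0,k,\gamma_0)$. This replaces (\ref{energy}). With
$\xi=P(\eta)$, the estimate
\[
|D_\xi(v^*u)|_2=|u\xi u^*-v\xi v^*|_2<t
\]
replaces (\ref{comm}). The rest of the proof of Theorem \ref{main} is
unchanged.
\end{proof}

\begin{remark}
If $x\in F$, then $\Delta_F\ge\Delta_{\{x\}}$ and so $E(F)\le E(x)$. If $F$ is
a nonamenability set, that is, if $\Delta_F\ge c$ for some $c>0$, then
$E(F)<\infty$ as well. Thus Theorem \ref{det} covers both Jung's hypothesis and
the alternative one found by Hayes in \cite[Proposition A.16]{H}.
\end{remark}

\end{document}
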